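\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cx}{\mathbb C}
\newcommand{\rat}{\mathbb Q}
\newcommand{\integ}{\mathbb Z}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\coniveau}{N}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title{Descending cohomology via Picard varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Achter, Casalaina-Martin and Vial on Mazur's phantom abelian varieties. We show directly that automorphisms of $\cx$ preserve Abel--Jacobi equivalence of algebraically trivial cycles. The distinguished model of the image of the Abel--Jacobi map is then a quotient of a Picard variety, and a Poincar\'e divisor supplies the required correspondences.
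\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a field $K\subseteq\cx$. When $H^{2n+1}(X_\cx,\rat)$ has Hodge level one, Mazur \cite{mazur} asked for an abelian variety over $K$, called a \emph{phantom}, whose first cohomology is $H^{2n+1}(X_\Kbar,\rat_\ell(n))$ for every prime $\ell$. Achter, Casalaina-Martin and Vial produced one when the cohomology is supported in codimension $n$. The purpose of this note is to give a simpler proof of their results, the first of which is the following.

\begin{teoalpha}\label{T:A}
Let $X$ be a smooth projective variety of pure dimension $d$ over $K\subseteq\cx$. Assume that $2n+1\le d$ and that $H^{2n+1}(X_\cx,\rat)$ has geometric coniveau $n$. Then there is an abelian variety $J$ over $K$ with $J_\cx\cong J^{2n+1}(X_\cx)$, together with correspondences $\gamma$ on $\widehat J\times_KX$ and $\delta$ on $X\times_K\widehat J$ that induce, for every prime $\ell$, mutually inverse isomorphisms of $\gal(K)$-representations
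\[
H^1(\widehat J_\Kbar,\rat_\ell)\ \rightleftarrows\ H^{2n+1}(X_\Kbar,\rat_\ell(n)).
\]
\end{teoalpha}

This is \cite[Thm.~A]{dcg}, except that $J_\cx$ is there only shown to be isogenous to the intermediate Jacobian. The second result makes no assumption on the coniveau. Write $J_a^{2n+1}(X_\cx)$ for the image of the Abel--Jacobi map $AJ:\A^{n+1}(X_\cx)\to J^{2n+1}(X_\cx)$ on algebraically trivial cycle classes.

\begin{teoalpha}\label{T:B}
Let $X$ be a smooth projective variety over $K\subseteq\cx$, and let $n\ge0$. Then $J_a^{2n+1}(X_\cx)$ has a unique model $J$ over $K$ for which $AJ$ is $\aut(\cx/K)$-equivariant. There is a correspondence $\gamma$ on $\widehat J\times_KX$ that induces, for every prime $\ell$, an isomorphism of $\gal(K)$-representations
\[
\gamma_*:H^1(\widehat J_\Kbar,\rat_\ell)\xrightarrow{\ \sim\ }\coniveau^nH^{2n+1}(X_\Kbar,\rat_\ell(n)).
\]
\end{teoalpha}

The case $n=1$ is \cite[Thm.~B]{dcg}, and the general case was proved in \cite{dmij}. We also recover the algebraic splitting of $\gamma_*$ in all four cases of \cite[Thm.~2.1]{dcg} (Theorem~\ref{T:split}).

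In \cite{dcg}, Theorem~\ref{T:B} is deduced from Murre's theory of algebraic representatives \cite{murre}, and so from the Merkurjev--Suslin theorem. The simplest earlier proof we know is that of \cite{dmij}. It dominates $J_a^{2n+1}(X_\cx)$ by the Jacobian of a pointed, geometrically integral curve over $K$, descends to $\Kbar$ by Chow's trace, and descends to $K$ by the density of torsion points in the kernel. Equivariance of $AJ$ then takes two more steps. It is proved on torsion cycles using Lecomte's rigidity theorem and Bloch's map, and it is extended to all cycles using regular homomorphisms and the parameter spaces of \cite{param}. Hassett and Tschinkel \cite[\S4.2]{HT} sketch a variant of the construction of the model.

The use of torsion points in a kernel, and the construction of $J$ as a quotient, are taken from \cite{dmij}, whose authors acknowledge comments of Gabber. What we add is that the torsion argument applies to the Picard variety of \emph{every} smooth complex projective variety of dimension $d-n$ mapping to $X_\cx$, whether or not it is defined over $K$. These Picard varieties account for all algebraically trivial cycles, so the kernel of $AJ$ is stable under $\aut(\cx/K)$. This stability was known as a consequence of Theorem~\ref{T:B} (see \cite[Rem.~3.4]{normal} and \cite[\S5.1]{HT}). Proved first, it gives the model and the equivariance together. The auxiliary curve, the trace, the results on torsion in Chow groups and the theory of regular homomorphisms are no longer needed.

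For the inverse in Theorem~\ref{T:A}, the proof in \cite{dcg} constructs an algebraic polarization on $H^{2n+1}(X_\cx,\rat)$ by way of an auxiliary threefold, and then an idempotent on a curve. (The splitting in \cite{dmij} uses motivated cycles.) We keep from \cite{dcg} the use of the Cayley--Hamilton theorem, but apply it to a composite of maps that are invertible by hard Lefschetz and Poincar\'e duality.

\medskip
\noindent\textbf{Outline.}
Section~\ref{S:pic} describes the coniveau and the image of $AJ$ by means of Picard varieties. Section~\ref{S:desc} constructs the model $J$. Section~\ref{S:corr} constructs $\gamma$ and $\delta$, which completes the proofs of Theorems~\ref{T:A} and~\ref{T:B}. Section~\ref{S:compl} treats the further splitting statements.

\medskip
\noindent\textbf{Conventions.}
Varieties may be disconnected, and correspondences have rational coefficients. We let $\Kbar$ be the algebraic closure of $K$ in $\cx$, and put $G=\aut(\cx/K)$. We write $H^i(V)$ and $H_i(V)$ for the rational Betti cohomology and homology of $V(\cx)$, with Tate twists omitted. The subspace $\coniveau^\nu H^i(V)$ consists of the classes that vanish outside a closed subset of $V_\cx$ of codimension at least $\nu$. Its $\ell$-adic analogue is defined using closed subsets over $K$, as in \cite{dcg}.

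Theorem~\ref{T:B} may be proved one component at a time, and it is trivial for $n\geq\dim X$. So throughout, $X$ has pure dimension $d$, we have $0\le n<d$, and we put
\[
N=\coniveau^nH^{2n+1}(X),\qquad J_a=J_a^{2n+1}(X_\cx).
\]

\section{Coniveau and Picard varieties}\label{S:pic}

In this section we find one Picard variety over $K$ that surjects onto $J_a$. The arguments are standard (compare \cite[\S1.2]{dcg}), and are included for completeness.

\subsection{Classical facts}
Besides resolution of singularities, hard Lefschetz, and the basic theory of abelian and Picard varieties, we use the following. In (F1)--(F3), $V$ and $Y$ are smooth complex projective varieties.

\begin{enumerate}
\item[(F1)] The real torus underlying $J^{2p-1}(V)$ is $H^{2p-1}(V,\integ(p))\otimes\mathbb R/\integ$. Through its action on cohomology, an integral correspondence induces a holomorphic homomorphism of intermediate Jacobians, and this is compatible with $AJ$. For $p=1$, the map $AJ$ identifies $\pic^0(V)$ with $J^1(V)$. See \cite[Ch.~12]{voisin} and \cite[\S7]{EV}.

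\item[(F2)] The comparison isomorphisms between Betti and \'etale cohomology respect Gysin maps and cycle classes \cite[\S1]{deligneHC}. With (F1), they give
\[
J^{2p-1}(V)[\ell^\infty]=H^{2p-1}_\et(V,\integ_\ell(p))\otimes\rat_\ell/\integ_\ell .
\]
For $p=1$ this is, up to sign, the description of $\pic^0(V)[\ell^\infty]$ given by Kummer theory.

\item[(F3)] For a morphism $f:Y\to V$, the image of the Gysin map $f_*:H^*(Y)\to H^*(V)$ is the kernel of $H^*(V)\to H^*(V\smallsetminus f(Y))$ \cite[Cor.~8.2.8]{hodgeIII}.

\item[(F4)] If $W$ is a variety over $K$, a $G$-stable Zariski closed subset of $W(\cx)$ is defined over $K$ \cite[Ch.~16]{milne}.
\end{enumerate}

\subsection{Test maps}
Call \emph{test map} a morphism $f:Y\to X_\cx$, where $Y$ is a smooth complex projective variety of pure dimension $d-n$. A disjoint union of test maps is a test map. Push-forward of divisors gives $f_*:\pic^0(Y)\to\A^{n+1}(X_\cx)$, and we put
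\[
u_f=AJ\circ f_*:\pic^0(Y)\longrightarrow J^{2n+1}(X_\cx).
\]
By (F1), this is the homomorphism of complex tori induced by the Gysin map
\[
f_*:H^1(Y,\integ(1))\longrightarrow H^{2n+1}(X_\cx,\integ(n+1)).
\]

\begin{lem}\label{L:test}
Every class in $\A^{n+1}(X_\cx)$ equals $f_*y$ for some test map $f:Y\to X_\cx$ and some $y\in\pic^0(Y)$.
\end{lem}

\begin{proof}
The group $\A^{n+1}(X_\cx)$ is generated by the classes $W_*(t-t')$, where $t,t'$ are points of a smooth connected projective curve $T$ and $W\subset T\times X_\cx$ is irreducible of dimension $d-n$ \cite[Ex.~10.3.2]{fulton}. If $(h,f):Y\to T\times X_\cx$ is a resolution of $W$, then $W_*(t-t')=f_*h^*(t-t')$. For a sum of such classes, take the disjoint union.
\end{proof}

\begin{pro}\label{P:Y}
There is a $K$-morphism $f:Y\to X$, with $Y$ smooth and projective of pure dimension $d-n$ over $K$, such that $f_*H^1(Y)=N$. The homomorphism $u_f$ has image $J_a$. Moreover $H_1(J_a)=N$, and the comparison isomorphism identifies $N\otimes\rat_\ell$ with $\coniveau^nH^{2n+1}(X_\Kbar,\rat_\ell)$.
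\end{pro}

\begin{proof}
By (F3) and resolution of singularities, $N$ is the sum of the images of $H^1$ under all test maps. Being finite-dimensional, it is the image under a single test map $f_0$. Spread $f_0$ out to a smooth projective family of maps $f_s:Y_s\to X$, parametrized by a smooth connected $\Kbar$-variety $S$. Since $S(\cx)$ is connected, Ehresmann's theorem shows that $f_{s*}H^1(Y_s)$ does not depend on $s\in S(\cx)$. So it equals $N$ for a point $s\in S(\Kbar)$. For this $s$, the map $f_s$ has a model $Y\to X_{K'}$ over a finite extension $K'$ of $K$. View $Y$ as a $K$-variety, with its map $f$ to $X$. Then $f_\cx$ is a disjoint union of test maps, one of which is $f_s$, so $f_*H^1(Y)=N$.

For any test map $f':Y'\to X_\cx$, the image of $u_{f'}$ is the subtorus with rational homology $f'_*H^1(Y')\subseteq N$. It is therefore contained in the image of $u_f$. By Lemma~\ref{L:test}, the latter is $J_a$, and so $H_1(J_a)=N$.

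Finally, the classes in $N\otimes\rat_\ell$ vanish outside $f(Y)$, which is defined over $K$. Conversely, an $\ell$-adic class supported in codimension $n$ lies in $N\otimes\rat_\ell$, by comparison on the complement of its support.
\end{proof}

\section{Descent via the kernel of the Abel--Jacobi map}\label{S:desc}

We now prove the first assertion of Theorem~\ref{T:B}. It rests on the following proposition.

\begin{pro}\label{P:key}
The kernel of $AJ:\A^{n+1}(X_\cx)\to J_a$ is stable under $G$.
\end{pro}

\begin{proof}
Let $\sigma\in G$ and let $f:Y\to X_\cx$ be any test map. Since $X$ is defined over $K$, the conjugate of $f$ by $\sigma$ is again a test map $f':Y'\to X_\cx$. Conjugation gives a group isomorphism $\sigma:\pic^0(Y)\to\pic^0(Y')$, which is a homeomorphism for the Zariski topology and satisfies $\sigma(f_*y)=f'_*(\sigma y)$. By Lemma~\ref{L:test}, it suffices to show that
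\begin{equation}\label{E:ker}
\sigma(\ker u_f)\subseteq\ker u_{f'}.
\end{equation}

Both kernels are closed analytic, hence algebraic, subgroups of abelian varieties. Such a subgroup is an extension of a finite group by an abelian variety, so its torsion points are Zariski dense in it. Thus we need only check \eqref{E:ker} on $\ell$-primary torsion, for each prime $\ell$. There, by (F2), the maps $u_f$ and $u_{f'}$ are the rows of the diagram
\[
\begin{CD}
H^1_\et(Y,\integ_\ell(1))\otimes\rat_\ell/\integ_\ell @>f_*>> H^{2n+1}_\et(X_\cx,\integ_\ell(n+1))\otimes\rat_\ell/\integ_\ell\\
@V\sigma VV @VV\sigma V\\
H^1_\et(Y',\integ_\ell(1))\otimes\rat_\ell/\integ_\ell @>f'_*>> H^{2n+1}_\et(X_\cx,\integ_\ell(n+1))\otimes\rat_\ell/\integ_\ell .
\end{CD}
\]
Kummer theory and \'etale Gysin maps are defined algebraically. Hence the left vertical arrow is conjugation on $\pic^0(Y)[\ell^\infty]$, and the diagram commutes. This proves \eqref{E:ker}.
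\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}, existence and uniqueness of the model]
Fix $f:Y\to X$ over $K$ as in Proposition~\ref{P:Y}, and let $P=\pic^0_{Y/K}$. The map $f_*:P(\cx)\to\A^{n+1}(X_\cx)$ is $G$-equivariant, so $\ker u_f$ is $G$-stable by Proposition~\ref{P:key}. By (F4), it comes from a closed subgroup $B\subseteq P$ over $K$. Put
\[
J=P/B.
\]
Then $u_f$ identifies $J_\cx$ with $J_a$, and becomes the quotient map $P\to J$, which is defined over $K$.

Given $z\in\A^{n+1}(X_\cx)$, choose $y\in P(\cx)$ with $AJ(z)=u_f(y)$. Then $z-f_*y$ lies in the kernel of $AJ$. For $\sigma\in G$, Proposition~\ref{P:key} gives
\[
AJ(\sigma z)=AJ(f_*\sigma y)=u_f(\sigma y)=\sigma u_f(y)=\sigma AJ(z),
\]
so $AJ$ is equivariant.

As $AJ$ is surjective, two models with this property induce the same action of $G$ on $J_a$. By (F4), the graph of the identity of $J_a$ then descends to a $K$-isomorphism between them.
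\end{proof}

\section{Phantoms via Poincar\'e divisors}\label{S:corr}

We keep $f$, $Y$, $P$ and $J$ as above. Put $A=\widehat J$ and $g=\dim A$. We may assume $g>0$, since otherwise $N=0$ and we can take $\gamma=\delta=0$. Fix ample divisor classes $\theta$ on $A$ and $L$ on $X$, defined over $K$. Their powers also denote the self-correspondences given by intersecting with them.

A correspondence over $K$ acts Galois-equivariantly on $\ell$-adic cohomology. So by (F2) and Proposition~\ref{P:Y}, the remaining assertions of both theorems can be checked in Betti cohomology, for all $\ell$ at once.

\begin{lem}\label{L:Z}
There is a class $Z\in\chow^{n+1}(A\times_KX)_\rat$ such that $Z_*$ maps $H^{2g-1}(A)=H_1(A)$ isomorphically onto $N$.
\end{lem}

\begin{proof}
Over a finite Galois extension of $K$ for which every geometric component of $Y$ has a rational point, there is a Poincar\'e divisor on $P\times Y$ \cite[\S8.1]{BLR}. Up to sign, any Poincar\'e divisor induces the identification $H_1(P)=H^1(Y)$ of (F1). The Galois conjugates of a Poincar\'e divisor are again Poincar\'e divisors, so their average is a class $D\in\chow^1(P\times_KY)_\rat$ that induces the same map.

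Since $A$ is $K$-isogenous to $J$, Poincar\'e's reducibility theorem gives a $K$-homomorphism $s:A\to P$ whose composite with $P\to J$ is an isogeny. Put $Z=\Gamma_f\circ D\circ\Gamma_s$, where $\Gamma_f$ and $\Gamma_s$ are the graphs. Up to sign, $Z_*$ is the isomorphism $H_1(A)\to H_1(J)=N$ induced by this isogeny.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:B}]
Put
\[
\gamma=Z\circ\theta^{g-1}\in\chow^{g+n}(A\times_KX)_\rat .
\]
By hard Lefschetz on $A$ and Lemma~\ref{L:Z}, the map $\gamma_*:H^1(A)\to N$ is an isomorphism.
\end{proof}

\begin{lem}\label{L:CH}
Suppose that $\beta\in\chow^{d-n}(X\times_KA)_\rat$ maps $N$ injectively to $H^1(A)$. Then there is a class $\delta\in\chow^{d-n}(X\times_KA)_\rat$ such that $\delta_*\gamma_*$ is the identity of $H^1(A)$.
\end{lem}

\begin{proof}
The correspondence $e=\beta\circ\gamma$ acts injectively, hence invertibly, on $H^1(A)$. By Cayley--Hamilton, $e_*^{-1}=q(e_*)$ for some $q\in\rat[t]$. Take $\delta=q(e)\circ\beta$.
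\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Now $N=H^{2n+1}(X)$. Hence $J_\cx=J_a$ is the whole intermediate Jacobian, and $\gamma_*:H^1(A)\to H^{2n+1}(X)$ is an isomorphism. In the sequence
\[
H^{2n+1}(X)\xrightarrow{\ L^{d-2n-1}\ }H^{2d-2n-1}(X)\xrightarrow{\ {}^tZ_*\ }H^1(A),
\]
the first map is an isomorphism by hard Lefschetz. The second is an isomorphism because it is Poincar\'e dual to $Z_*$. Apply Lemma~\ref{L:CH} to $\beta={}^tZ\circ L^{d-2n-1}$.
\end{proof}

\section{Complements on algebraic splittings}\label{S:compl}

This section is not used in the proofs above. We show that $\gamma_*$ has an algebraic left inverse under each of the hypotheses of \cite[Thm.~2.1]{dcg}. Put $N'=\coniveau^{d-n-1}H^{2d-2n-1}(X)$, and consider the condition
\begin{equation}\label{E:star}
\text{no nonzero class in $N$ is orthogonal to $N'$ under the Poincar\'e pairing.}
\end{equation}
Vial \cite{vial} uses the two-sided form of this condition to construct projectors over an algebraically closed field. The argument below for $n=1$ goes back to Murre \cite[Lem.~5.2]{murre}. See \cite{peters} for that case, for the role of the Lefschetz standard conjecture, and for the link with Griffiths' question on incidence equivalence.

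\begin{teo}\label{T:split}
If \eqref{E:star} holds, then a correspondence on $X\times_K\widehat J$ induces, for every $\ell$, a left inverse of $\gamma_*:H^1(\widehat J_\Kbar,\rat_\ell)\to H^{2n+1}(X_\Kbar,\rat_\ell(n))$. Condition \eqref{E:star} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le1$;
\item[(b)] $X$ satisfies the Lefschetz standard conjecture;
\item[(c)] $2n+1\le d$, and there are a smooth projective threefold $T$ and a correspondence $\Gamma$ such that $\Gamma_*:H^3(T)\to H^{2n+1}(X)$ is surjective;
\item[(d)] $2n+1\le d$ and $N=H^{2n+1}(X)$.
\end{enumerate}
\end{teo}

\begin{proof}
We use the Hodge--Riemann relations, and the fact that a polarization is nondegenerate on every Hodge substructure. We may assume $N\neq0$.

Suppose \eqref{E:star} holds. Let $A'$, $g'$, $\theta'$, $Z'$ be the objects of Section~\ref{S:corr} with $d-n-1$ in place of $n$. The kernel of $\psi={}^tZ'_*:H^{2n+1}(X)\to H^1(A')$ is the orthogonal of $N'$, so $\psi$ is injective on $N$. For $\Theta=Z'\circ(\theta')^{g'-1}\circ{}^tZ'$ we have
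\[
\int_Xx\cup\Theta_*y=\pm\int_{A'}\psi(x)\cup\psi(y)\cup(\theta')^{g'-1}.
\]
This form is nondegenerate on $N$, since $\theta'$ polarizes $H^1(A')$. The kernel of ${}^tZ_*$ is the orthogonal of $N$, so $\beta={}^tZ\circ\Theta$ is injective on $N$. Lemma~\ref{L:CH} gives the left inverse.

It remains to verify \eqref{E:star}. Correspondences preserve algebraic triviality, so by (F1) and the equality $H_1(J_a)=N$, they preserve the subspaces $\coniveau^iH^{2i+1}$. In particular, $L^{d-2n-1}N\subseteq N'$ when $2n+1\le d$.

(d) By hard Lefschetz, $N'=H^{2d-2n-1}(X)$, and \eqref{E:star} is Poincar\'e duality.

(a) The case $n=0$ is contained in (d). Let $n=1$. If $d=2$, then $N'=H^1(X)$ and we again use Poincar\'e duality. If $d\ge3$, then $LH^1(X)\subseteq N$, and so
\[
N=\bigl(N\cap H^3(X)_{\mathrm{prim}}\bigr)\oplus LH^1(X).
\]
The two summands are orthogonal for the form $\int_Xx\cup L^{d-3}y$, and each is polarized by it up to sign. The form is thus nondegenerate on $N$, and \eqref{E:star} follows from $L^{d-3}N\subseteq N'$.

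(b) Define $\star:H^{2n+1}(X)\to H^{2d-2n-1}(X)$ on the Lefschetz decomposition by $\star(L^rx)=(-1)^rL^{d-2n-1+r}x$, for $x$ primitive. Then $\int_Xx\cup\star y$ is a polarization up to sign, so it is nondegenerate on $N$. Under the Lefschetz standard conjecture, $\star$ is induced by a correspondence \cite[\S1.4 and Prop.~2.3]{kleiman}, so $\star N\subseteq N'$.

(c) Let $x\in N$ be nonzero. The class $t={}^t\Gamma_*L^{d-2n-1}x$ lies in $\coniveau^1H^3(T)$, and it is nonzero because both maps are injective. By (a) for $T$, some $t'\in\coniveau^1H^3(T)$ pairs nontrivially with $t$. Then $L^{d-2n-1}\Gamma_*t'$ lies in $N'$ and pairs nontrivially with $x$.
\end{proof}

\begin{rem}
In \cite[Thm.~2.1]{dcg} the phantom is presented inside the Jacobian of a curve. To recover that form, let $i:C\hookrightarrow A$ be a smooth curve over $K$ cut out by divisors in a very ample multiple of $\theta$, with $C=A$ if $g=1$. Then $i_*i^*$ is a nonzero multiple of $\theta^{g-1}$. Hence $Z\circ\Gamma_i\in\chow^{n+1}(C\times_KX)_\rat$ maps $H^1(C)$ onto $N$, and its composite with $i^*$ is a nonzero multiple of $\gamma_*$. The subspace $i^*H^1(A)$ of $H^1(C)$ is the one attached to the abelian subvariety $i^*(\pic^0_{A/K})$ of $\pic^0_{C/K}$, and Theorem~\ref{T:split} provides the splitting.
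\end{rem}

\end{document}
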